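\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\bT}{\mathbb T}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\bh}{\mathbf h}
\newcommand{\bc}{\mathbf c}
\newcommand{\by}{\mathbf y}

\begin{document}
\title{Covering the circle with quadratic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inequality $\|\alpha n^2+\beta n-\gamma\|<n^{-\theta}$, asking for infinitely many solutions $n$ for all real $\gamma$ simultaneously. For almost all $(\alpha,\beta)$ we prove that every $\theta<1$ is admissible, which determines the critical exponent. When $\beta$ is fixed, and in particular for the dilated squares $\alpha n^2$, we prove that every $\theta<(3+\sqrt{65})/14=0.790\ldots$ is admissible for almost all $\alpha$. In both cases the classical range is $\theta<1/2$. The solutions $n$ can be taken to be prime.
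\end{abstract}

\subjclass[2020]{Primary 11J83, 11J54; Secondary 11K60, 11D45}
\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}
Let $(x_n)_{n\in\mathbb N}$ be a real sequence and let $\theta>0$. We say that $(x_n)$ \emph{covers the circle with exponent $\theta$} if for every $\gamma\in\bR$ the inequality
\[
\|x_n-\gamma\|<n^{-\theta}
\]
has infinitely many solutions $n$. By the Borel--Cantelli lemma, this is impossible when $\theta>1$. For irrational $\alpha$, the sequence $(\alpha n)$ covers the circle with every exponent $\theta<1$, by the classical theory of inhomogeneous approximation. The same holds almost surely for independent, uniformly distributed random points. This is the setting of Dvoretzky's covering problem \cite{dvoretzky}, which was solved by Shepp \cite{shepp}.

Much less is known for quadratic sequences $x_n=\alpha n^2+\beta n$. If $\alpha$ is irrational, Weyl's inequality gives every exponent $\theta<1/2$, see \cite{bakerbook}. In the homogeneous case $\beta=\gamma=0$, Zaharescu \cite{zaharescu} obtained infinitely many solutions for every $\theta<2/3$. When $n$ is restricted to the primes, Baker \cite{bakerprimes} obtained the exponent $37/210$ for all irrational $\alpha$, and for almost all $\alpha$ the discrepancy bound of Erd\H os and Koksma \cite{ek} gives $\theta<1/2$ once more.

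We know of no published result which goes beyond $1/2$ for all $\gamma$ simultaneously, even for almost all $(\alpha,\beta)$. The difficulty lies in the order of the quantifiers. A variance estimate shows that the first $N$ terms miss a given arc of length $N^{-\theta}$ with probability $O(N^{\theta-1})$, but there are $N^{\theta}$ such arcs to consider. Our first result determines the critical exponent for almost all quadratic polynomials.

\begin{thm}\label{thm1}
Let $(\omega_n)$ be any real sequence and let $0<\theta<1$. For almost all $(\alpha,\beta)\in\bR^2$ the following holds: for every $\gamma\in\bR$ there are infinitely many primes $p$ with
\[
\|\alpha p^2+\beta p+\omega_p-\gamma\|<p^{-\theta}.
\]
The set of exceptional $(\alpha,\beta)$ has Hausdorff dimension at most $2-\dfrac{1-\theta}{2+\theta}$.
\end{thm}

Since $(\omega_n)$ is arbitrary, Theorem \ref{thm1} also applies to polynomials of higher degree whose remaining coefficients are prescribed.

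\subsection{Dilated squares}
The problem is harder when only one coefficient varies. Hauke, Shubin, Stefanescu and Zafeiropoulos \cite{hssz} proved that almost all dilates of a lacunary sequence cover the circle infinitely often with arcs of length $C/n$. They asked which lengths are admissible for the centres $\alpha n^2$ \cite[Problem 1]{hssz}. Towards this question we prove the following, where
\[
\tau=\frac{3+\sqrt{65}}{14}=0.7901\ldots
\]
is the positive root of $7\tau^2-3\tau-2=0$.

\begin{thm}\label{thm2}
Let $(\omega_n)$ be any real sequence and let $0<\theta<\tau$. For almost all $\alpha\in\bR$ the following holds: for every $\gamma\in\bR$ there are infinitely many primes $p$ with
\[
\|\alpha p^2+\omega_p-\gamma\|<p^{-\theta}.
\]
The set of exceptional $\alpha$ has Hausdorff dimension at most $1-\dfrac{\tau-\theta}{2+\theta}$.
\end{thm}

In particular, $(\alpha n^2)$ covers the circle with exponent $0.79$ for almost all $\alpha$. This is only a partial answer to the question in \cite{hssz}: we expect that $\tau$ can be replaced by $1$, but we do not prove it. We also leave open whether almost all quadratic polynomials cover the circle with arcs of length $C/n$.

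\subsection{The method and related work}
In both proofs we estimate the measure of the set of parameters for which $\gamma$ is still uncovered at time $N$. We compute a variance on a neighbourhood of this set, and control the neighbourhood by the corresponding set at an earlier time. Following the uncovered set from one scale to the next is customary in covering problems, and conditional second moments are also used in \cite{hssz}.

For Theorem \ref{thm1}, the variance is reduced to a count of pairs $(n,n')$ with $|n-n'|$ small, and this count is bounded by induction on $|n-n'|$. The orthogonality step is a form of the high--low method, which goes back to Roth \cite{roth} and was developed by Guth, Solomon and Wang \cite{gsw}. Cohen, Pohoata and Zakharov \cite{cpz} applied it over many scales to obtain lower bounds for incidences. To compare pair counts at different scales we write them as mean squares of local counting functions, as is done for pair correlations in \cite{hz}.

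For Theorem \ref{thm2}, we have to count points in thin regions on a family of quadric surfaces. We use the plane sections and the estimates for conics of Browning and Heath-Brown \cite{bhb}. Their main theorem concerns cubes and assumes that the square-full part of the discriminant is small. We therefore adapt their argument to our regions, and treat the square-full part by averaging over the family.

\subsection{Notation}
We write $\bT=\bR/\bZ$, $e(x)=e^{2\pi i x}$, and $\|x\|$ for the distance from $x$ to $\bZ$. Lebesgue measure is denoted by $\lambda$, and integrals without a domain are taken over $\bT^2$. A \emph{dyadic} number is one of $1,2,4,\ldots$. The set of primes in $(N/2,N]$ is $\cP_N$. For an integer $m\neq0$ we write $m^{\square}=\prod_{q^k\| m,\,k\gs2}q^k$ for its square-full part. The symbols $\ll$, $\gg$ and $\asymp$ have their usual meaning. The letter $\ve$ denotes an arbitrarily small positive number, which may change from line to line. Implied constants may depend on $\ve$, $\theta$ and the integer $n_0$ introduced below, but never on $\gamma$ or $(\omega_n)$.

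\section{Preliminary results}

Fix a smooth even function $\chi\gs0$, supported in $[-\frac1{10},\frac1{10}]$, with $\chi(0)=1$ and $\widehat\chi\gs0$. For $D,H\gs1$ put
\[
\Phi_D(x)=\sum_{h\in\bZ}\chi(h/D)e(hx),\qquad k_H(x)=H(1+H\|x\|)^{-5}.
\]

\begin{lem}\label{kernel}
The function $\Phi_D$ is non-negative and has mean $1$. It satisfies $\Phi_D(x)\gg D$ for $\|x\|\ls1/D$, and $\Phi_D(x)\ll_A D(1+D\|x\|)^{-A}$ for all $x$ and all $A>0$. If $D$ is dyadic, then
\[
\Phi_D=1+\sum_{\substack{H\ls D\\ H\ \mathrm{dyadic}}}g_{D,H},
\]
where $g_{D,H}$ is a real trigonometric polynomial with bounded coefficients, supported on the frequencies $H/2<|h|<2H$, and $|g_{D,H}|\ll k_H$.
\end{lem}

\begin{proof}
Poisson summation gives $\Phi_D(x)=D\sum_{m}\widehat\chi(D(x+m))$, and $\widehat\chi\gg1$ on $[-1,1]$. This proves the first assertions. Let $\psi$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Put
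\[
g_{D,H}(x)=\sum_{h}\chi(h/D)\big(\psi(h/H)-\psi(2h/H)\big)e(hx).
\]
The sum over $H$ telescopes. The derivatives of $u\mapsto\chi(uH/D)(\psi(u)-\psi(2u))$ are bounded uniformly for $H\ls D$, so Poisson summation gives $|g_{D,H}|\ll k_H$.
\end{proof}

Next we introduce the weights which localise our variances. Let $S\subseteq\bT^2$ be non-empty and let $X,Y\gs1$. For $t=(t_1,t_2)$ put $d(t)=\max(X\|t_1\|,Y\|t_2\|)$, and let $d(z,S)=\inf_{z'\in S}d(z-z')$. We call
\[
w(z)=\big(1+d(z,S)\big)^{-3}
\]
the \emph{weight of $S$ with parameters $(X,Y)$}. It is at most $1$, equals $1$ on $S$, and is non-increasing in $X$ and in $Y$.

\begin{lem}\label{weight}
The weight $w$ has the following properties.
\begin{enumerate}
\item[(i)] $w(z+t)\ls(1+d(t))^3w(z)$ for all $z$ and $t$.
\item[(ii)] $\int w\ll\lambda\{z:d(z,S)\ls1/8\}$.
\item[(iii)] There is a trigonometric polynomial $\widetilde w\asymp w$ whose frequencies $(\xi_1,\xi_2)$ satisfy $|\xi_1|\ls X$ and $|\xi_2|\ls Y$.
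\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from the triangle inequality. For (ii), let $z_1,\ldots,z_m$ be a maximal subset of $S$ with mutual distances greater than $1/4$. Then $w(z)\ll\sum_i(1+d(z-z_i))^{-3}$, so that $\int w\ll m/(XY)$. The balls of radius $1/8$ about the $z_i$ are disjoint and have measure $1/(16XY)$ each, which gives (ii). For (iii), convolve $w$ with $\Phi_X(t_1)\Phi_Y(t_2)$, and apply (i) and Lemma \ref{kernel}.
\end{proof}

From now on we fix $0<\theta<1$ and an integer $n_0\gs1$, and write
\[
x_n=x_n(z)=\alpha n^2+\beta n+\omega_n-\gamma .
\]
In the proof of Theorem \ref{thm1} the variable is $z=(\alpha,\beta)$, and $\gamma$ is fixed. In the proof of Theorem \ref{thm2} the variable is $z=(\alpha,\gamma)$, and $\beta=0$. In either case we define, for real $N\gs1$,
\[
S_N=\Big\{z\in\bT^2:\ \|x_p(z)\|\gs p^{-\theta}-\tfrac12N^{-\theta}\ \text{ for all primes } n_0\ls p\ls N\Big\}.
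\]

\begin{lem}\label{survivors}
Fix $\sigma\in(\theta,1)$ and let $N$ be sufficiently large.
\begin{enumerate}
\item[(i)] Let $1\ls M\ls N^{\sigma}$ and $z\in S_N$. If $\|x_p(z')-x_p(z)\|\ls\frac14M^{-\theta}$ for all $p\ls M$, then $z'\in S_M$.
\item[(ii)] Let $D_0$ be the largest dyadic number not exceeding $N^{\sigma}$, and put $G_H=\sum_{p\in\cP_N}g_{D_0,H}(x_p)$. Then
\[
\lambda(S_N)\ll N^{-2+\ve}\max_{\substack{H\ls D_0\\ H\ \mathrm{dyadic}}}\int_{S_N}G_H^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $\frac12N^{-\theta}+\frac14M^{-\theta}\ls\frac12M^{-\theta}$. For (ii), let $z\in S_N$ and $p\in\cP_N$. Then $\|x_p\|\gs\frac12N^{-\theta}$, and since $\sigma>\theta$, Lemma \ref{kernel} gives $\Phi_{D_0}(x_p)\ls\frac12$. Hence $|\sum_HG_H|\gs\frac12\#\cP_N\gg N/\log N$ on $S_N$. We square, apply the Cauchy--Schwarz inequality to the sum over $H$, and integrate.
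\end{proof}

\section{Proof of Theorem \ref{thm1}}

In this section $z=(\alpha,\beta)$, and we take $\sigma=(1+\theta)/2$ in Lemma \ref{survivors}. Let $N$ be large. Our aim is to bound $\lambda(S_N)$, so we may assume that $S_N\neq\emptyset$. The letters $D,E,H$ denote dyadic numbers not exceeding $D_0$, and $n,n'$ denote elements of $\cP_N$.

Let $w_D$ be the weight of $S_N$ with parameters $(ND^2,D^2)$, and put
\[
\Gamma=1+\max_{D\ls D_0}D\int w_D .
\]
Let $I_D$ be the indicator function of $\{x:\|x\|\ls1/D\}$. We cut $(N/2,N]$ into $O(N/D)$ consecutive intervals of length $D$, the last one possibly shorter, and denote the resulting partition of $\cP_N$ by $\mathcal J_D$. The quantity on which we perform the induction is the weighted pair count
\[
U(D)=D^2\int w_D\sum_{J\in\mathcal J_D}\Big(\sum_{n\in J}I_D(x_n)\Big)^2 .
\]

The first lemma allows us to widen the target arc, by an amount which is larger when the two indices are closer together.

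\begin{lem}\label{widen}
Let $E\ls H$. If $E/2<|n-n'|\ls E$, then
\begin{equation}\label{widen2}
\int w_E\,k_H(x_n)k_H(x_{n'})\ll E^2\int w_E\,I_E(x_n)I_E(x_{n'}).
\end{equation}
Moreover, for every $n$,
\begin{equation}\label{widen1}
\int w_E\,k_H(x_n)^2\ll HE\int w_E\,I_E(x_n).
\end{equation}
\end{lem}

\begin{proof}
The map $z\mapsto(x_n,x_{n'})$ is an affine map of $\bT^2$ with determinant $nn'(n-n')\neq0$. It sends the measure $w_E\,\mathrm dz$ to a measure whose density $\rho(u,u')$ is the mean of $w_E$ over the fibre above $(u,u')$.

For $u,u'\in\bR$, the real solution $t$ of
\[
t_1n^2+t_2n=u,\qquad t_1n'^2+t_2n'=u'
\]
satisfies $|t_1|\ll(|u|+|u'|)/(NE)$ and $|t_2|\ll(|u|+|u'|)/E$. Thus $d(t)\ll E(|u|+|u'|)$ for the parameters $(NE^2,E^2)$. Translation by $t$ maps the fibre above $(0,0)$ onto the fibre above $(u,u')$. Lemma \ref{weight}(i) therefore gives
\[
(1+E\|u\|+E\|u'\|)^{-3}\rho(0,0)\ll\rho(u,u')\ll(1+E\|u\|+E\|u'\|)^{3}\rho(0,0).
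\]
Since $E\ls H$, the left-hand side of \eqref{widen2} is $\ll\rho(0,0)$, while the right-hand side is $\gg\rho(0,0)$.

For \eqref{widen1} we argue in the same way with the map $z\mapsto x_n$ and the translation $t=(0,u/n)$, for which $d(t)\ls2E^2|u|/N\ls2E|u|$. If $\rho(u)$ is the corresponding density, the left-hand side is $\ll H\rho(0)$ and the right-hand side is $\gg H\rho(0)$.
\end{proof}

Fix a small $\eta>0$ and a dyadic number $K\gs8$ with $N^{\eta}\ls K\ll N^{\eta}$.

\begin{lem}\label{highlow}
Let $H\ls D$ and $g=g_{D,H}$. For any partition $\mathcal J$ of $\cP_N$,
\[
\int w_H\sum_{J\in\mathcal J}\Big(\sum_{n\in J}g(x_n)\Big)^2\ll K^2N\Gamma+\sum_{E\ls H/K}U(E).
\]
\end{lem}

\begin{proof}
Suppose first that $H<K$. The functions $g(x_n)$ are pairwise orthogonal on $\bT^2$, and $w_H\ls1$. So the left-hand side is $\ll NH\ls NK$.

Now let $H\gs K$ and put $E_0=H/K$. We have $w_H\ls w_{E_0}\ll\widetilde w_{E_0}$, where $\widetilde w_{E_0}$ is given by Lemma \ref{weight}(iii). If $\int\widetilde w_{E_0}\,g(x_n)g(x_{n'})\neq0$, then there are integers $h,h'$ with $|h|>H/2$ and
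\[
|hn^2+h'n'^2|\ls NE_0^2,\qquad|hn+h'n'|\ls E_0^2 .
\]
From the identity $hn(n-n')=(hn^2+h'n'^2)-n'(hn+h'n')$ we obtain $|n-n'|\ls8E_0^2/H\ls E_0$. Expanding the squares, we see that the left-hand side in the lemma is
\[
\ll\sum_{|n-n'|\ls E_0}\int w_{E_0}\,k_H(x_n)k_H(x_{n'}).
\]

Consider the pairs with $E/2<|n-n'|\ls E$, where $E\ls E_0$. We replace $w_{E_0}$ by the larger weight $w_E$ and apply \eqref{widen2}. The two indices lie in equal or adjacent blocks of $\mathcal J_E$, so these pairs contribute $O(U(E))$.

It remains to treat the pairs with $n=n'$. For $J\in\mathcal J_{E_0}$ write $C_J=\sum_{n\in J}I_{E_0}(x_n)$. By \eqref{widen1} and the inequality $KC_J\ls K^2+C_J^2$, these pairs contribute
\[
\ll KE_0^2\int w_{E_0}\sum_{J\in\mathcal J_{E_0}}C_J\ll K^2NE_0\int w_{E_0}+U(E_0)\ls K^2N\Gamma+U(E_0).\qedhere
\]
\end{proof}

We can now carry out the induction. For $J\in\mathcal J_D$, Lemma \ref{kernel} gives
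\[
D\sum_{n\in J}I_D(x_n)\ll\sum_{n\in J}\Phi_D(x_n)=\#J+\sum_{H\ls D}\sum_{n\in J}g_{D,H}(x_n).
\]
We square, sum over $J$ and integrate against $w_D$. The terms $\#J$ contribute $\ll ND\int w_D\ls N\Gamma$. To the other terms we apply the Cauchy--Schwarz inequality in $H$, the bound $w_D\ls w_H$, and Lemma \ref{highlow}. This gives
\[
U(D)\ll(\log N)^3\Big(K^2N\Gamma+\max_{E\ls D/K}U(E)\Big),
\]
where an empty maximum is zero. After at most $1+1/\eta$ iterations we obtain
\[
U(D)\ll_\eta(\log N)^{3+3/\eta}K^2N\Gamma\qquad\text{for all }D\ls D_0 .
\]
We apply Lemma \ref{highlow} once more, with $D=D_0$ and $\mathcal J=\{\cP_N\}$. Since $w_H=1$ on $S_N$ and $\eta$ is arbitrary, we find that $\int_{S_N}G_H^2\ll N^{1+\ve}\Gamma$. By Lemma \ref{survivors}(ii),
\begin{equation}\label{SGamma}
\lambda(S_N)\ll N^{-1+\ve}\,\Gamma .
\end{equation}

If $d(t)\ls1/8$ for the parameters $(ND^2,D^2)$, then translation by $t$ moves each $x_p$ with $p\ls D$ by at most
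\[
\frac1{8N}+\frac1{8D}\ls\frac14D^{-\theta}.
\]
Lemmas \ref{weight}(ii) and \ref{survivors}(i) thus give $\int w_D\ll\lambda(S_D)$. Put $f(N)=1+N\sup_\gamma\lambda(S_N)$. Then \eqref{SGamma} implies
\[
f(N)\ll N^{\ve}\max_{D\ls N^{\sigma}}f(D).
\]
The number $\ell=\limsup_{N\to\infty}\log f(N)/\log N$ lies in $[0,1]$ and satisfies $\ell\ls\sigma\ell$. Hence $\ell=0$, that is,
\begin{equation}\label{final1}
\lambda(S_N)\ll N^{-1+\ve}\qquad\text{uniformly in }\gamma .
\end{equation}

Let $\mathcal E(n_0)$ be the set of $(\alpha,\beta)\in\bT^2$ for which some $\gamma$ satisfies $\|x_p\|\gs p^{-\theta}$ for all $p\gs n_0$. If we change such $\alpha$ and $\beta$ by at most $\frac18N^{-2-\theta}$, and $\gamma$ by at most $\frac14N^{-\theta}$, the inequalities defining $S_N$ still hold. By Fubini's theorem and \eqref{final1}, the $\frac18N^{-2-\theta}$-neighbourhood of $\mathcal E(n_0)$ has measure $\ll N^{\theta-1+\ve}$. So $\mathcal E(n_0)$ has upper box dimension at most $2-(1-\theta)/(2+\theta)$. The exceptional set is the union of the sets $\mathcal E(n_0)$ over $n_0\gs1$, and Theorem \ref{thm1} follows.

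\section{Proof of Theorem \ref{thm2}}

In this section $z=(\alpha,\gamma)$ and $\theta<\tau$, and we take $\sigma=\tau$ in Lemma \ref{survivors}. Let $N$ be large, let $1\ls H\ls N^{\tau}$, and put
\[
X=N^{6-5\tau},\qquad Y=N^{2\tau-1}.
\]
The variables $h_i$ run over the integers in $(H/2,2H)$, and the variables $p_i$ run over $\cP_N$. Define
\[
r(A,s)=\#\big\{(h_1,h_2,p_1,p_2):\ h_1p_1^2-h_2p_2^2=A,\ \ h_1-h_2=s\big\}.
\]
The arithmetic input for the theorem is the following estimate.

\begin{lem}\label{count}
We have
\[
T:=\sum_{|s|\ls Y}\ \sum_{0<|A|\ls X}r(A,s)^2\ll N^{3+\ve}.
\]
\end{lem}

We first deduce the theorem and then prove the lemma.

\subsection{Deduction of the theorem}
Put $a=2-1/\tau$ and $M=N^a$, noting that $0<a<\tau$. Then $Y=M^{\tau}$, and the equation defining $\tau$ gives $X=M^{2+\tau}$. Assume that $S_N\neq\emptyset$, and let $w$ be its weight with parameters $(X,Y)$. A translation with $d(t)\ls1/8$ moves each $x_p$ with $p\ls M$ by at most $\frac14M^{-\tau}$. Lemmas \ref{weight}(ii) and \ref{survivors}(i) therefore give
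\[
\int w^2\ls\int w\ll\lambda(S_M).
\]

Write $G_H=2\operatorname{Re}G_H^+$, where $G_H^+$ comes from the positive frequencies of $g_{D_0,H}$. Then
\[
|G_H^+|^2=\sum_{A,s}c(A,s)e(A\alpha-s\gamma),\qquad c(A,s)\ll r(A,s).
\]
We integrate this against $\widetilde w$, so that only the terms with $|A|\ls X$ and $|s|\ls Y$ remain. If $A=0$, then $p_1=p_2$ and $h_1=h_2$, because $p_i>2H$. These terms contribute $\ll HN\int w$. To the others we apply the Cauchy--Schwarz inequality, Parseval's identity and Lemma \ref{count}. We obtain
\[
\int_{S_N}G_H^2\ll N^{1+\tau}\lambda(S_M)+N^{3/2+\ve}\lambda(S_M)^{1/2}.
\]
Lemma \ref{survivors}(ii) now yields
\[
\lambda(S_N)\ll N^{\ve}\Big(N^{\tau-1}\lambda(S_{N^a})+N^{-1/2}\lambda(S_{N^a})^{1/2}\Big),
\]
which is also true when $S_N$ is empty.

Let $\ell=\liminf_{N\to\infty}\big(-\log\lambda(S_N)\big)/\log N\in[0,\infty]$. If $\ell$ is finite, then
\[
\ell\gs\min\Big(1-\tau+a\ell,\ \frac{1+a\ell}2\Big).
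\]
Since $(1-\tau)/(1-a)=1/(2-a)=\tau$, both alternatives give $\ell\gs\tau$. Thus $\lambda(S_N)\ll N^{-\tau+\ve}$ in all cases.

Let $\mathcal E(n_0)$ be the set of $\alpha\in\bT$ for which some $\gamma$ satisfies $\|x_p\|\gs p^{-\theta}$ for all $p\gs n_0$. Changing such an $\alpha$ by at most $\frac14N^{-2-\theta}$, and $\gamma$ by at most $\frac14N^{-\theta}$, produces a point of $S_N$. So the $\frac14N^{-2-\theta}$-neighbourhood of $\mathcal E(n_0)$ has measure $\ll N^{\theta-\tau+\ve}$, and $\mathcal E(n_0)$ has upper box dimension at most $1-(\tau-\theta)/(2+\theta)$. Taking the union over $n_0$ proves Theorem \ref{thm2}, subject to Lemma \ref{count}.

\subsection{Points on one quadric}
We use three known results.

\begin{enumerate}
\item[(a)] If $b_1,b_2,A$ are non-zero integers, then $b_1x^2+b_2y^2=A$ has $O(|b_1b_2AN|^{\ve})$ solutions in integers $1\ls x,y\ls N$. See \cite[Lemma 3.5]{vw}.
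\item[(b)] Let $q$ be a ternary quadratic form with an integer matrix of determinant $\Delta_q\neq0$, and let $D(q)$ be the greatest common divisor of its $2\times2$ minors. The primitive zeros of $q$ lie in a union of $O(|\Delta_q|^{\ve})$ sublattices of $\bZ^3$, each of index $\gg|\Delta_q|/(D(q)^{\square})^{3/2}$. See \cite[Lemma 2.6]{bhb}.
\item[(c)] A non-singular integral quadratic form on a three-dimensional lattice $L$ has $O\big(1+(V/\det L)^{1/3}\big)$ primitive zeros in any ellipsoid of volume $V$ centred at the origin. The same then holds for boxes centred at the origin. See \cite[Lemmas 2.4 and 2.5]{bhb}.
\end{enumerate}

Put
\[
B=\min\big(N,(X/H)^{1/2}\big),\qquad Z=\frac NB,\qquad\kappa_s=\frac{Z|s|}H+\frac H{Z|s|}\quad(s\neq0).
\]
Then $Z\gs1$, $\kappa_s\gs2$ and $B\gs N^{3-3\tau}\gs N^{1/2}$. For $\bh=(h_1,h_2,h_3,h_4)$ with $h_1-h_2=h_3-h_4=s$, let $\mathcal N(\bh)$ be the number of quadruples $(p_1,\ldots,p_4)$, not all entries equal, for which
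\[
h_1p_1^2-h_2p_2^2=h_3p_3^2-h_4p_4^2\in[-X,X]\setminus\{0\}.
\]
We write $\Delta=h_1h_2h_3h_4$.

\begin{lem}\label{quadric}
We always have $\mathcal N(\bh)\ll N^{\ve}B^2$. If $s\neq0$, then
\[
\mathcal N(\bh)\ll N^{\ve}\big(B^{4/3}+\kappa_s^2B^{2/3}\big)\Big(1+\frac{B^{2/3}}H\min\big(H,\sqrt{\Delta^{\square}}\big)\Big).
\]
\end{lem}

\begin{proof}
Given $p_2$, the prime $p_1$ lies in an interval of length $\ll\min(N,X/(HN))=B^2/N$. So there are $O(B^2)$ choices for $(p_1,p_2)$, and (a) gives the first bound. This implies the second bound when $\sqrt{\Delta^{\square}}\gs H/4$. We may therefore assume that $\sqrt{\Delta^{\square}}<H/4$. In particular $\Delta$ is not a square.

\smallskip
\emph{Change of variables.} For $(n_1,n_2)\in\bZ^2$ put
\[
y_1=\frac{\sqrt{h_1}\,n_1+\sqrt{h_2}\,n_2}{Z\sqrt H},\qquad y_2=\frac{Z\big(\sqrt{h_1}\,n_1-\sqrt{h_2}\,n_2\big)}{\sqrt H},
\]
and define $y_3,y_4$ in the same way from $h_3,h_4,n_3,n_4$. This identifies $\bZ^4$ with a lattice $\Lambda=\Lambda_1\oplus\Lambda_2$, where $\Lambda_1$ and $\Lambda_2$ are planar lattices of determinant $\asymp1$. We have
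\[
Q:=h_1n_1^2-h_2n_2^2-h_3n_3^2+h_4n_4^2=H(y_1y_2-y_3y_4).
\]
A quadruple counted by $\mathcal N(\bh)$ is a primitive zero of $Q$. It satisfies $y_1,y_3\asymp B$ and $|y_1y_2|=|y_3y_4|\ll\min(X/H,N^2)=B^2$, so $|\by|\ll B$.

We claim that every non-zero vector of $\Lambda_1$ has length $\gg1/\kappa_s$. Suppose that $(y_1,y_2)\neq0$ has length $\delta\ls1/2$. Then $|n_2|\ll\delta Z$, and
\[
\frac{y_2\sqrt H}Z=\sqrt{h_1}\,(n_1-n_2)+\frac{n_2s}{\sqrt{h_1}+\sqrt{h_2}} .
\]
The left-hand side is at most $\frac12\sqrt H$ in absolute value. If $n_1\neq n_2$, it follows that $|n_2s|\gg H$, and hence $\delta\gg H/(Z|s|)$. If $n_1=n_2$, then $\delta\gs|y_2|\gg Z|s|/H$. This proves the claim, which applies equally to $\Lambda_2$.

The dual of a planar lattice is obtained by rotating it and dividing by its determinant. Hence the dual lattice $\Lambda^*$ has no non-zero vector of length $o(1/\kappa_s)$, and it has $O(\kappa_s^2R^2+R^4)$ non-zero vectors of length at most $R$. Writing $W=B^{4/3}+\kappa_s^2B^{2/3}$, we deduce that
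\begin{equation}\label{dual}
\sum_{\substack{\bc\in\Lambda^*\\0<|\bc|\ll B^{1/3}}}1\ll W,\qquad\sum_{\substack{\bc\in\Lambda^*\\0<|\bc|\ll B^{1/3}}}\frac1{|\bc|}\ll WB^{-1/3}.
\end{equation}

\smallskip
\emph{Plane sections.} If $\by\in\Lambda$ is primitive and $|\by|\ll B$, then $\Lambda^*\cap\by^{\perp}$ is a three-dimensional lattice of determinant $\ll B$. By Minkowski's theorem, $\bc\cdot\by=0$ for some primitive $\bc\in\Lambda^*$ with $|\bc|\ll B^{1/3}$. In view of \eqref{dual}, it suffices to show that each such $\bc$ accounts for
\begin{equation}\label{conic}
\ll N^{\ve}\Big(1+\frac{B\sqrt{\Delta^{\square}}}{|\bc|H}\Big)
\end{equation}
primitive zeros.

The lattice $\Lambda\cap\bc^{\perp}$ has determinant $\asymp|\bc|$. Let $q$ be the restriction of $Q$ to it. The form $y_1y_2-y_3y_4$ has the eigenvalues $\frac12$ and $-\frac12$, each with multiplicity two. By interlacing, its restriction to $\bc^{\perp}$ has eigenvalues $\frac12,-\frac12,\mu$ for some $|\mu|\ls\frac12$. In suitable orthonormal coordinates on $\bc^{\perp}$ we thus have
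\[
q=H(u_1u_2+\mu u_3^2),\qquad|\Delta_q|\asymp|\bc|^2H^3|\mu| .
\]

If $\mu=0$, then $q$ has rank $2$. It does not factorise over $\mathbb Q$, for otherwise $Q$ would vanish on a rational two-dimensional subspace and $\Delta$ would be a square. So the rational zeros of $q$ lie on a single line through the origin, and at most two are primitive.

If $\mu\neq0$, then $1\ls|\Delta_q|\ll N^{O(1)}$ and $|\mu|\gg N^{-O(1)}$. The zeros under consideration satisfy $|u_i|\ll B$ and $|u_1u_2|\ll|\mu|B^2$. They are therefore covered by the $O(\log N)$ boxes
\[
|u_1|\ll2^{-j}B,\qquad|u_2|\ll2^j|\mu|B,\qquad|u_3|\ll B\qquad(1\ls2^j\ls1/|\mu|),
\]
each of volume $\ll|\mu|B^3$.

Extend a basis of $\Lambda\cap\bc^{\perp}$ to a basis of $\Lambda$. In this basis $Q$ has an integer matrix of determinant $\Delta$. Expanding along the last row and column shows that $D(q)\mid\Delta$, so $D(q)^{\square}\ls\Delta^{\square}$. By (b), the primitive zeros lie in $O(N^{\ve})$ lattices of determinant
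\[
\gg\frac{|\bc|\,|\Delta_q|}{(\Delta^{\square})^{3/2}}\asymp\frac{|\bc|^3H^3|\mu|}{(\Delta^{\square})^{3/2}} .
\]
Applying (c) to each lattice and each box gives \eqref{conic}.
\end{proof}

\subsection{The square-full part of the discriminant}
For $0<|s|<2H$ and dyadic $v$, let $\mathcal H(s,v)$ be the set of pairs $(h_1,h_2)$ with
\[
h_1-h_2=s,\qquad v^2\ls(h_1h_2)^{\square}<4v^2 .
\]

\begin{lem}\label{squarefull}
Uniformly in $s$ and $v$,
\[
\sum_{(h_1,h_2),\,(h_3,h_4)\in\mathcal H(s,v)}\min\big(H,\sqrt{\Delta^{\square}}\big)\ll H^{7/3+\ve}.
\]
\end{lem}

\begin{proof}
Put $R=\#\mathcal H(s,v)$. We first show that
\begin{equation}\label{Rbound}
R\ll H^{\ve}\big(H/v+H^{2/3}\big).
\end{equation}
For $i=1,2$, let $t_i$ be the largest divisor of $h_i$ composed of primes dividing $s$, and let $d_i=(h_i/t_i)^{\square}$. The numbers $t_1t_2$, $d_1$ and $d_2$ are pairwise coprime, and
\[
d_1d_2\ls(h_1h_2)^{\square}\ls t_1t_2d_1d_2 .
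\]
There are $O(H^{\ve})$ integers up to $2H$ composed of primes dividing $s$. At the cost of a factor $H^\ve$, we may thus fix $t_1,t_2$ and dyadic numbers $D_i$ with $D_i\ls d_i<2D_i$. Since $d_i$ is square-full, it takes $O(\sqrt{D_i})$ values.

Given $d_1$ and $d_2$, the integer $h_1$ lies in a single residue class modulo $\max(t_1,t_2)d_1d_2$. The number of pairs is therefore
\[
\ll\sqrt{D_1D_2}\,\Big(\frac H{\sqrt{t_1t_2}\,D_1D_2}+1\Big)\ll\frac Hv+v .
\]
On the other hand $t_iD_i\gg v$ for some $i$, and $t_id_i\mid h_i$. So the number of pairs is also $\ll H/(t_i\sqrt{D_i})\ll H/\sqrt v$. Using the first bound for $v\ls H^{2/3}$ and the second otherwise, we obtain \eqref{Rbound}.

If $v\gs H^{1/3}$, the sum in the lemma is at most $HR^2\ll H^{7/3+\ve}$. Suppose that $v<H^{1/3}$, so that $R\ll H^{1+\ve}/v$. Let $m$ be the product of the primes dividing both $h_1h_2$ and $h_3h_4$. Comparing exponents at each prime gives
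\[
\Delta^{\square}\ls(h_1h_2)^{\square}(h_3h_4)^{\square}m^2\ll v^4m^2 .
\]
For square-free $m$, the congruence $h_3(h_3-s)\equiv0\pmod m$ has $O(m^{\ve})$ solutions modulo $m$. Hence, for fixed $(h_1,h_2)$, the sum over $(h_3,h_4)$ is
\[
\ll v^2H^{\ve}\sum_{m\mid h_1h_2}\min(H,m)\Big(\frac Hm+1\Big)\ll v^2H^{1+\ve}.
\]
The total is $\ll Rv^2H^{1+\ve}\ll vH^{2+\ve}\ll H^{7/3+\ve}$.
\end{proof}

\subsection{Proof of Lemma \ref{count}}
The terms of $T$ with $s=0$ contribute $\ll N^{\ve}H^2B^2\ls N^{\ve}HX$, by the first bound in Lemma \ref{quadric}. Here the four primes cannot all be equal, since $A\neq0$.

For $s\neq0$ we write $r(A,s)=\sum_vr_v(A,s)$, where $r_v$ counts the representations with $(h_1,h_2)\in\mathcal H(s,v)$. By the Cauchy--Schwarz inequality,
\[
r(A,s)^2\ll\log N\sum_vr_v(A,s)^2 .
\]
If $p_1=p_2=p_3=p_4$, then $A=sp_1^2$ and $0<|s|\ls4X/N^2$. There are $O(H^2X/N)=O(HX)$ such solutions in total. To the remaining solutions we apply Lemmas \ref{quadric} and \ref{squarefull}. Put $Y_0=\min(Y,2H)$. Since
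\[
\sum_{0<|s|\ls Y_0}\kappa_s^2\ll\frac{H^2}{Z^2}+\frac{Z^2Y_0^3}{H^2}\ls\frac{HX}{N^2}+\frac{N^2Y_0^3}{B^2H^2},
\]
we obtain
\[
N^{-\ve}T\ll HX+\big(H^2+B^{2/3}H^{4/3}\big)\Big(YB^{4/3}+\frac{B^{2/3}HX}{N^2}+\frac{N^2Y_0^3}{B^{4/3}H^2}\Big).
\]
We multiply out, using $B\ls(X/H)^{1/2}$ for the positive powers of $B$ and $Y_0^3\ll Y^{7/3}H^{2/3}$ in the last product. This gives
\begin{align*}
N^{-\ve}T\ll{}&HX+H^{4/3}X^{2/3}Y+H^{1/3}XY+H^{8/3}X^{4/3}N^{-2}\\
&+H^{5/3}X^{5/3}N^{-2}+N^2Y^3B^{-4/3}+N^2Y^{7/3}B^{-2/3}.
\end{align*}
Recall that $H\ls N^{\tau}$ and $B\gs N^{3-3\tau}$. The seven terms are thus bounded by the powers of $N$ with exponents
\[
6-4\tau,\qquad3,\qquad5-\frac{8\tau}3,\qquad6-4\tau,\qquad8-\frac{20\tau}3,\qquad10\tau-5,\qquad\frac{20\tau-7}3,
\]
respectively. Each of these is at most $3$, because $3/4\ls\tau\ls4/5$. This proves Lemma \ref{count} and completes the proof of Theorem \ref{thm2}.

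\begin{thebibliography}{99}

\bibitem{bakerbook} R. C. Baker, \emph{Diophantine Inequalities}, Oxford University Press, 1986.

\bibitem{bakerprimes} R. C. Baker, \emph{Fractional parts of polynomials over the primes. II}, arXiv:1704.05898.

\bibitem{bhb} T. D. Browning and D. R. Heath-Brown, \emph{Counting rational points on quadric surfaces}, Discrete Analysis 2018, Paper No. 15.

\bibitem{cpz} A. Cohen, C. Pohoata and D. Zakharov, \emph{Lower bounds for incidences}, Invent. Math. 240 (2025).

\bibitem{dvoretzky} A. Dvoretzky, \emph{On covering a circle by randomly placed arcs}, Proc. Nat. Acad. Sci. USA 42 (1956), 199--203.

\bibitem{ek} P. Erd\H os and J. F. Koksma, \emph{On the uniform distribution modulo $1$ of sequences $(f(n,\theta))$}, Indag. Math. 11 (1949), 299--302.

\bibitem{gsw} L. Guth, N. Solomon and H. Wang, \emph{Incidence estimates for well spaced tubes}, Geom. Funct. Anal. 29 (2019), 1844--1863.

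\bibitem{hssz} M. Hauke, A. Shubin, E. Stefanescu and A. Zafeiropoulos, \emph{Circle coverings driven by arithmetic sequences: a percolation approach to Diophantine approximation and fractal intersections}, arXiv:2604.02005.

\bibitem{hz} M. Hauke and A. Zafeiropoulos, \emph{Weak Poissonian correlations}, arXiv preprint, 2021.

\bibitem{roth} K. F. Roth, \emph{On a problem of Heilbronn, II}, Proc. London Math. Soc. (3) 25 (1972), 193--212.

\bibitem{shepp} L. A. Shepp, \emph{Covering the circle with random arcs}, Israel J. Math. 11 (1972), 328--345.

\bibitem{vw} R. C. Vaughan and T. D. Wooley, \emph{Further improvements in Waring's problem}, Acta Math. 174 (1995), 147--240.

\bibitem{zaharescu} A. Zaharescu, \emph{Small values of $n^2\alpha \pmod 1$}, Invent. Math. 121 (1995), 379--388.

\end{thebibliography}

\end{document}
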